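\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{{\rm T}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fq}{F_{\mathrm{query}}}
\newcommand{\Fs}{F_{\mathrm{space}}}
\newcommand{\Fp}{F_{\mathrm{prep}}}

\title{Spectral Nearest Neighbor Search at the Optimal Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nearest Neighbor Search (NNS) in the semi-random model of Abdullah, Andoni, Kannan and Krauthgamer. Here $n$ points and a query lie arbitrarily in an unknown $k$-dimensional subspace of $\R^d$, the nearest neighbor wins by a gap of $1$ versus $1+\eps$, and all coordinates receive Gaussian noise of standard deviation $\sigma$. For $d\ge\log n$ we give a spectral algorithm that works whenever $\sigma\le c\eps/(d\log n)^{1/4}$, for every $k$ and with no assumption on the singular values of the data. It reduces the problem to a single NNS instance in $\R^k$ and a scan of $O(k^2/\log n)$ exceptional points. There are no exceptional points when $k\le\log n$. Earlier algorithms either lose a power of $k$ in the noise level or require well-conditioned data. For fixed $\eps$, our noise level is optimal up to a constant among all algorithms, already for $k=1$. The dependence on $\eps$ is optimal among algorithms that sketch the query linearly: for $\eps^{-2}\log n\le d\le\sqrt n$, a constant factor more noise forces the sketch to have dimension $\Omega(\eps^2d)$.
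\end{abstract}

\section{Introduction}

A standard way to speed up Nearest Neighbor Search (NNS) is to map the dataset and the query linearly into a space of low dimension. A random map \cite{JL} does this without looking at the data. In applications the map is often computed from the data by Principal Component Analysis (PCA), and one would like to know when this helps.

Abdullah, Andoni, Kannan and Krauthgamer \cite{AAKK} proposed a model for this question. The dataset and the query are worst-case points of a hidden $k$-dimensional subspace of $\R^d$, and each is observed with noise $N(0,\sigma^2I_d)$. Before the perturbation, the query is within distance $1$ of one point and at distance at least $1+\eps$ from the rest. They observed that the nearest neighbor survives the perturbation when
\begin{equation}\label{eq:level}
\sigma\le c\,\eps/(d\log n)^{1/4}.
\end{equation}
At this level the noise vectors can be far longer than $1$, so random maps into low dimension are of no use. They gave two spectral algorithms with fast queries, but both need $\sigma$ to be below \eqref{eq:level} by a power of $k$. Recently, Kannan, Shin and Woodruff \cite{KSW} showed that much more noise can be tolerated if the $k$-th singular value of the clean data is large. For arbitrary data, the bounds of \cite{AAKK} have remained, to our knowledge, the best known.

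In this work we reach the level \eqref{eq:level} for arbitrary data and every $k$, and we show that this level is the right one.

\subsection{Algorithmic Results}

In this overview $d\ge\log n$, and constant factors in noise levels are suppressed. The full statements are Theorems~\ref{thm:warm}, \ref{thm:main} and~\ref{thm:lower}.

Our main algorithm computes one linear map $L:\R^d\to\R^k$ and a set $R$ of $O(k^2/\log n)$ exceptional points. A query is answered by applying $L$, calling any approximate NNS data structure for $\R^k$ once, and scanning $R$.

\begin{center}\small
\begin{tabular}{l|c|c|c}
 & noise level & $k$-dim.\ instances & other query time\\ \hline
Iterative PCA \cite{AAKK} & $\eps/\big(k^{3/2}\sqrt{\log n}+(k^3d\log n)^{1/4}\big)$ & $O(\sqrt{d\log n})$ & $(d\log n)^{O(1)}$\\
PCA tree \cite{AAKK} & $\eps/\big(k^{1/2}(d\log n)^{1/4}\big)$ & none & $(k/\eps)^{O(k)}d^2$\\
Theorem~\ref{thm:main} & $\eps/(d\log n)^{1/4}$ & $1$ & $O(dk+dk^2/\log n)$
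\end{tabular}
\end{center}

The set $R$ is empty if $k\le\log n$, which includes the whole range in which a query time exponential in $k$ is useful. More generally, $R$ can be made empty if $\sigma\le c\eps/(d(k+\log n))^{1/4}$.

We complement the algorithm with two lower bounds, both valid for $k=1$. First, the nearest neighbor can be identified at all only up to the noise level
\[
\sigma_{\max}=\min\big\{\eps/\sqrt{\log n},\ \sqrt\eps/(d\log n)^{1/4}\big\},
\]
and a linear scan attains it. For fixed $\eps$ this is \eqref{eq:level}. Second, suppose that $\eps^{-2}\log n\le d\le\sqrt n$ and that $\sigma$ exceeds $\eps/(d\log n)^{1/4}$ by a large constant factor. Then every data-dependent linear sketch of the query needs dimension $\Omega(\eps^{-2}\sigma^4d^2\log n)\ge\Omega(\eps^2d)$. For $d^{-1/2}\le\sigma\le c\sigma_{\max}$, a random projection matches this bound. So \eqref{eq:level} marks the point where data-aware linear maps lose their worst-case advantage over random ones.

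Two questions remain open. We do not know if exceptional points are necessary at the level \eqref{eq:level} when $k\gg\log n$. Also, for $\eps\to0$ and noise between \eqref{eq:level} and $\sigma_{\max}$, our lower bound concerns linear sketches and not general data structures.

\subsection{Related Work}

The closest work after \cite{AAKK} is \cite{KSW}, which projects each half of the data on the top $k$ singular vectors of the other half. For $n\ge d$, it succeeds when $\sigma$ is at most a constant times
\[
\min\big\{\eps/\sqrt{\log n},\ \sqrt\eps/(k\log n)^{1/4},\ \eps s/\sqrt n\big\},
\]
where $s$ is essentially the $k$-th singular value of the clean data. That paper also proves, using two data points, that $\sigma=O(k^{-1/4})$ and $\sigma=O(\eps)$ are necessary. Our lower bound shows that without a condition on $s$ the threshold is governed by $d$ and not by $k$. As a warmup, we also relax the third term above to $\sqrt\eps\,s/(nd)^{1/4}$. This gain reflects the known perturbation theory of unbalanced matrices \cite{CZ}. Uniform error bounds for PCA denoising under a spectral gap assumption appear in \cite{TWW}.

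Our algorithm borrows several ideas. Selecting rows by online ridge leverage scores, with a determinant as the potential, is from Cohen, Musco and Pachocki \cite{CMP}. Geometrically decreasing regularization was used for spectral sparsification in \cite{LMP,KLMMS}. The set that we select is a regularized relative of a volumetric spanner \cite{HK,BMV}. Rescaling sample principal components to correct their bias is familiar in statistics \cite{LZW}, as is splitting one Gaussian observation into independent ones \cite{LDWR,NDGW}.

\subsection{Techniques and Ideas}

The difficulty, identified in \cite{AAKK}, is that PCA serves the average point while a query may target any point. A direction of the hidden subspace may be used by one point only. That point is then much shorter than its noise, and no orthogonal projection of small rank that we can compute is close to that direction.

We therefore do not try to find the subspace. Our map $L$ is a rescaled PCA whose norm may be large, and we only ask that the form $\|x\|^2-\|Lx\|^2$ be nonnegative on the hidden subspace and small on the data. We show that this form approximates, up to a constant factor, the ridge leverage score of $x$ with respect to the \emph{clean} versions of the rows used in the PCA. No spectral gap is needed.

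It remains to choose rows so that nearly all points get a small score. We can afford only few rows, since the noise grows with their number. A single online pass would select a number of rows that grows with the logarithm of the aspect ratio. Instead we stream the dataset repeatedly, scaled by $2^{-J},\dots,1/2,1$, and select every point whose estimated score is large. Each pass prepares the next one, which keeps the number of selections per pass independent of the aspect ratio. The noise in the early passes is scaled down with the points, so it sums geometrically.

Finally, selection could bias the noise of the selected points. We avoid this by splitting the input into independent copies, two for each pass. Early passes tolerate much noisier copies, so all the splitting together costs only a constant factor in $\sigma$.

\section{The Model}\label{sec:model}

Let $U\subseteq\R^d$ be an unknown subspace of dimension $k\ge1$, and let $p_1,\dots,p_n,q\in U$ be arbitrary, not necessarily distinct, with $n\ge3$. Write $v_i=q-p_i$ and $\ell_i=\|v_i\|$. For some $\eps\in(0,1)$ and some index $i^*$, abbreviated $*$ in subscripts,
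\[
\ell_*\le1\qquad\text{and}\qquad \ell_i\ge1+\eps\quad\text{for all }i\ne i^*.
\]
We observe independent vectors $\tilde p_i\sim N(p_i,\sigma^2I_d)$ at preprocessing time and $\tilde q\sim N(q,\sigma^2I_d)$ at query time, and must output $i^*$. The parameters $k,\eps,\sigma$ are known. We work with exact real arithmetic, including eigendecompositions and Gaussian sampling.

Logarithms are natural, $\|\cdot\|$ is the Euclidean or spectral norm, and $C,c$ are positive absolute constants. A parameter $t\ge\log n$ controls the failure probability, and \emph{w.h.p.} means with probability $1-O(e^{-t})$. The typical choice is $t=\Theta(\log n)$. We set
\[
\eps'=\frac{\eps}{4+8\sigma^2k}.
\]
Thus $\eps'\ge\eps/8$ if $\sigma^2k\le1/2$, as is the case under the hypotheses of \cite{AAKK}. Appendix~\ref{app} states the concentration inequalities that we use.

\subsection{Preliminary Observations}

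A \emph{copy of variance $a$} is a family of independent vectors $N(p_i,aI_d)$, $i\in[n]$, independent of $\tilde q$.

\begin{lemma}[see \cite{LDWR,NDGW}]\label{lem:split}
If $\sum_{j=1}^N1/a_j\le1/\sigma^2$, then from the input one can generate independent copies of variances $a_1,\dots,a_N$ in time $O(ndN)$.
\end{lemma}
\begin{proof}
Let $y\sim N(p,aI)$ and $1/a'+1/a''=1/a$, so that $(a'-a)(a''-a)=a^2$. For a fresh $g\sim N(0,I)$, the jointly Gaussian vectors $y+\sqrt{a'-a}\,g$ and $y-\sqrt{a''-a}\,g$ are uncorrelated, with variances $a'$ and $a''$. Apply this repeatedly.
\end{proof}

The next lemma says what we need from a linear map.

\begin{lemma}\label{lem:compare}
There is a constant $c_0>0$ for which the following holds. Fix a matrix $L$ with $\|Lx\|\le\|x\|$ for all $x\in U$, and suppose that $M=L^\T L$ satisfies
\[
\sigma^2t\,\|M\|\le c_0\eps^2\qquad\text{and}\qquad\sigma^2\sqrt t\,\|M\|_F\le c_0\eps .
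\]
Fix a set of indices $S\ni i^*$ such that
\begin{equation}\label{eq:cleangap}
\|Lv_i\|^2-\|Lv_*\|^2\ge\tfrac78(\ell_i^2-1)\qquad\text{for all }i\in S\setminus\{i^*\}.
\end{equation}
Let $(\hat p_i)$ be a copy of variance at most $4\sigma^2$, and put $\hat\ell_i=\|L\tilde q-L\hat p_i\|$. Then w.h.p.
\[
\hat\ell_*^2\le\tfrac98+5\sigma^2\tr M\qquad\text{and}\qquad\hat\ell_i^2\ge\hat\ell_*^2+\tfrac32\eps\quad\text{for all }i\in S\setminus\{i^*\}.
\]
If moreover $\sigma^2\tr M\le\sigma^2k+\frac1{20}$, these inequalities make $i^*$ the only $(1+\eps')$-approximate nearest neighbor of $L\tilde q$ in $\{L\hat p_i:i\in S\}$.
\end{lemma}
\begin{proof}
We have $\tilde q-\hat p_i\sim N(v_i,aI)$ for a common $a\le5\sigma^2$, and $\|Mv_i\|\le\|M\|^{1/2}\ell_i$. By Fact~\ref{f:quad} with $u=2t$ and a union bound, if $c_0$ is small then w.h.p.
\[
\big|\hat\ell_i^2-\|Lv_i\|^2-a\tr M\big|\le\tfrac\eps8\max\{1,\ell_i\}\qquad\text{for all }i.
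\]
This bounds $\hat\ell_*^2$. For $i\ne i^*$ we have $\ell_i^2-1\ge\eps(\ell_i+1)\ge2\eps$. Hence the errors for $i$ and $i^*$ add up to at most $\frac18(\ell_i^2-1)$, and $\hat\ell_i^2-\hat\ell_*^2\ge\frac34(\ell_i^2-1)\ge\frac32\eps$. For the last claim, $\eps'\le1/4$ gives
$((1+\eps')^2-1)\hat\ell_*^2\le\frac94\eps'(\frac32+5\sigma^2k)<\frac32\eps$.
\end{proof}

Taking $L=I$ and $\hat p_i=\tilde p_i$ gives a slightly sharper form of the observation of \cite{AAKK} mentioned above.

\begin{corollary}\label{cor:scan}
If $\sigma^2t\le c_0\eps^2$ and $\sigma^2\sqrt{dt}\le c_0\eps$, then w.h.p.\ $\tilde p_*$ is the unique nearest neighbor of $\tilde q$ among $\tilde p_1,\dots,\tilde p_n$.
\end{corollary}

\section{Warmup: One PCA for Well-Conditioned Data}

We begin with the setting of \cite{KSW}, where no selection of rows is needed. Let $P$ be the matrix with rows $p_i$, and let $s$ be its $k$-th singular value.

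\begin{theorem}\label{thm:warm}
Suppose that, for a sufficiently small constant $c>0$,
\[
\sigma^2t\le c\eps^2,\qquad\sigma^2\sqrt{kt}\le c\eps,\qquad\sigma^2\big(\sqrt{n(d+t)}+d+t\big)\le c\eps s^2 .
\]
Split the input into two copies $Y$ and $(\hat p_i)$ of variance $2\sigma^2$, and let the rows of $L$ be the top $k$ right singular vectors of $Y$. Then w.h.p.\ $i^*$ is the only $(1+\eps')$-approximate nearest neighbor of $L\tilde q$ among the points $L\hat p_i$.
\end{theorem}
\begin{proof}
Write $Y=P+\Xi$, and let $\Pi$ be the projection onto the column space of $P$. Put $\tau=C\sigma^2(\sqrt{n(d+t)}+d+t)$. By Fact~\ref{f:cov}, w.h.p.\ $\|\Xi^\T\Xi-2n\sigma^2I\|\le\tau/2$ and $\|\Pi\Xi\|^2\le\tau/4$; note that $\Pi\Xi$ amounts to a $k\times d$ Gaussian matrix. Since $2|\langle Pv,\Xi v\rangle|\le\frac12\|Pv\|^2+2\|\Pi\Xi v\|^2$, the matrix $G=Y^\T Y-2n\sigma^2I$ satisfies
\[
\tfrac12P^\T P-\tau I\preceq G\preceq\tfrac32P^\T P+\tau I .
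\]
By the upper bound, at most $k$ eigenvalues of $G$ exceed $\tau$. By the lower bound, every unit vector $v\in\ker L$ therefore has $\|Pv\|^2\le4\tau$. Its projection on $U$ has squared length at most $4\tau/s^2\le\eps/16$. Equivalently, $\|Lx\|^2\ge(1-\eps/16)\|x\|^2$ for all $x\in U$. For $i\ne i^*$ we have $\ell_i^2-1\ge\eps\ell_i^2/2$, so \eqref{eq:cleangap} holds with $S=[n]$. Apply Lemma~\ref{lem:compare}.
\end{proof}

\section{Stability of Ridge Leverage Scores}\label{sec:filter}

For arbitrary data, $s$ can be tiny, and we need a notion of stability that does not refer to it. This section is deterministic. Let $Y=X+\Xi$ be matrices with $d$ columns, where the rows of $X$ lie in $U$. Let $\Sigma\succeq0$ be a diagonal matrix, which will hold the noise variances of the rows. For $\tau>0$ define
\[
B=X^\T X+\tau I,\qquad h(x)=\tau\,x^\T B^{-1}x .
\]
We call $h(x)$ the \emph{score} of $x$. It can only decrease when rows are added to $X$.

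\begin{definition}
For $\beta\ge1$, a matrix $L$ is a \emph{$\beta$-filter} for $X$ if it has at most $k$ rows, $\|L\|^2\le\beta$, and $Q=I-L^\T L$ satisfies
\[
\tfrac13h(x)\le x^\T Qx\le12\,h(x)\qquad\text{and}\qquad\|Qx\|^2\le\beta\,x^\T Qx\qquad\text{for all }x\in U.
\]
\end{definition}

The form $Q$ need not be positive semidefinite on $\R^d$, but it is so on $U$. We give two ways to compute a filter from $Y$. The first is suited to few rows and the second to many.

\subsection{A Filter from the Gram Matrix}

\begin{lemma}\label{lem:gram}
Write $\Xi=\Xi_U+Z$, where the rows of $\Xi_U$ lie in $U$ and those of $Z$ in $U^\perp$. Suppose $\|\Xi_U\|^2\le\tau$ and $\|ZZ^\T-d\Sigma\|\le\tau$. Let $(\lambda_a,e_a)$ be the orthonormal eigenpairs of $A=YY^\T-d\Sigma$ with $\lambda_a>\tau$. Then the matrix $L$ with rows $e_a^\T Y/\sqrt{\lambda_a+2\tau}$ is a $\beta$-filter for $X$, with $\beta=1+d\|\Sigma\|/\tau$.
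\end{lemma}
\begin{proof}
Put $W=X+\Xi_U$ and $E=ZZ^\T-d\Sigma$. Then $A=WW^\T+E$, where $W$ has rank at most $k$ and $\|E\|\le\tau$. So $L$ has at most $k$ rows. From $YY^\T\preceq A+d\|\Sigma\|I$ we get $LL^\T\preceq\beta I$.

Let $V$ be the span of the $e_a$, and fix $x\in U$. Since $Yx=Wx$, we have
$\|Lx\|^2=\max_{z\in V}\{2z^\T Wx-z^\T(A+2\tau I)z\}$, and hence
\begin{equation}\label{eq:var}
x^\T Qx=\min_{z\in V}\big\{\|x-W^\T z\|^2+z^\T(E+2\tau I)z\big\}.
\end{equation}
The minimizer $z_x$ satisfies $Y^\T z_x=L^\T Lx$. Compare \eqref{eq:var} with the ridge regression identity
\begin{equation}\label{eq:ridge}
h_W(x):=\tau\,x^\T(W^\T W+\tau I)^{-1}x=\min_z\big\{\|x-W^\T z\|^2+\tau\|z\|^2\big\}.
\end{equation}
As $E+2\tau I\succeq\tau I$, we have $x^\T Qx\ge h_W(x)$. Conversely, write the minimizer of \eqref{eq:ridge} as $z=z_1+z_2$, with $z_1\in V$ and $z_2\perp V$. Then $\|W^\T z_2\|^2=z_2^\T(A-E)z_2\le2\tau\|z_2\|^2$. Substituting $z_1$ in \eqref{eq:var} gives
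\[
x^\T Qx\le2\|x-W^\T z\|^2+4\tau\|z_2\|^2+3\tau\|z_1\|^2\le4h_W(x).
\]
Since $\|W-X\|^2\le\tau$, we have $\frac13B\preceq W^\T W+\tau I\preceq3B$. Thus $h/3\le h_W\le3h$, which proves the bounds on $x^\T Qx$.

Finally, $Qx=(x-W^\T z_x)-Z^\T z_x$ is an orthogonal decomposition, and $\|Z\|^2\le\beta\tau$. By \eqref{eq:var},
$\|Qx\|^2\le\|x-W^\T z_x\|^2+\beta\tau\|z_x\|^2\le\beta\,x^\T Qx$.
\end{proof}

\subsection{A Filter from the Covariance Matrix}

\begin{lemma}\label{lem:cov}
Suppose that $G=Y^\T Y-(\tr\Sigma)I$ satisfies $\frac12X^\T X-\tau I\preceq G\preceq\frac32X^\T X+\tau I$. Let $(\lambda_a,e_a)$ be its orthonormal eigenpairs with $\lambda_a>\tau$. Then the matrix $L$ with rows $\sqrt{\lambda_a/(\lambda_a+3\tau)}\,e_a^\T$ is a $1$-filter for $X$.
\end{lemma}
\begin{proof}
At most $k$ eigenvalues of $G$ exceed $\tau$, and the others lie in $[-\tau,\tau]$. So $\hat G=\sum_a\lambda_ae_ae_a^\T$ has $\|\hat G-G\|\le\tau$, which gives $\frac12B\preceq\hat G+3\tau I\preceq5B$. Now $Q=3\tau(\hat G+3\tau I)^{-1}$. Hence $\frac35h(x)\le x^\T Qx\le6h(x)$ and $0\preceq Q\preceq I$, and the remaining conditions follow.
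\end{proof}

\section{Multiscale PCA Algorithm}

We now prove the main result. Write $\eta=\sigma^2(\sqrt{dt}+t)$.

\begin{theorem}\label{thm:main}
Suppose we have a $(1+\eps')$-approximate NNS data structure for $n$ points in $\R^k$, with query time $\Fq$, space $\Fs$ and preprocessing time $\Fp$. Let $t\ge\log n$, and assume that for a sufficiently small constant $c>0$,
\[
\sigma^2(\sqrt{dt}+t)\le c\eps^2 .
\]
Then there is a data structure for the model of Section~\ref{sec:model} that returns $i^*$ with probability $1-O(e^{-t})$, not counting failures of the given data structure. It consists of a linear map $L:\R^d\to\R^k$, one instance of the given data structure, and a set $R\subseteq[n]$, where
\[
R=\emptyset\ \text{ if }k\le t,\qquad\text{and}\qquad|R|\le800k^2/t\ \text{ otherwise.}
\]
The query time is $\Fq+O(dk+d|R|)$. The space is $\Fs+O(dk+|R|)$, plus the input points if $R\ne\emptyset$. W.h.p.\ the preprocessing time is $\Fp+O(ndkJ)+(dJ)^{O(1)}$, where $J=O(\log(d(2+\max_i\|p_i\|)/\eps))$.
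\end{theorem}

\subsection{Algorithm Description}

The parameters are
\[
\theta=10^{-6}\eps^2,\qquad\rho=\lceil k/t\rceil,\qquad\tau=\rho\theta,\qquad m=400k\rho,\qquad\sigma_j^2=8\cdot2^{-j}\sigma^2 .
\]

Using Lemma~\ref{lem:split}, first split off a copy $(p_i^\circ)$ of variance $4\sigma^2$. Let $J$ be the least integer with $4^{-J}(1+\max_i\|p_i^\circ\|)^2\le\theta$. The remainder is an independent copy of variance $4\sigma^2/3$. Split it into one copy $(\hat p_i)$ of variance $4\sigma^2$ and, for each $0\le j\le J$, two copies of variance $8\cdot2^j\sigma^2$. This is possible because $\frac14+\sum_j\frac28\,2^{-j}\le\frac34$. Multiplying the last two copies by $2^{-j}$ yields independent vectors
\[
g_{j,i},\ y_{j,i}\sim N(2^{-j}p_i,\ \sigma_j^2I).
\]
The vectors $g_{j,i}$ are used for testing, and the vectors $y_{j,i}$ for the PCA.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
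\textbf{Algorithm 1: Multiscale selection.}

Start with empty matrices $Y,\Sigma,L$. Throughout, $Q$ denotes $I-L^\T L$.

For $j=J,J-1,\dots,0$ (the \emph{level}), and within it for $i=1,\dots,n$:
\begin{enumerate}
\item Compute $\hat h=g_{j,i}^\T Qg_{j,i}-\sigma_j^2\tr Q$. If $\hat h\le\theta$, \emph{reject} $i$.
\item Otherwise \emph{select} $i$. Append the row $y_{j,i}$ to $Y$ and the diagonal entry $\sigma_j^2$ to $\Sigma$. Recompute $L$ as in Lemma~\ref{lem:gram} if $m\le d$, and as in Lemma~\ref{lem:cov} if $m>d$.
\end{enumerate}
Abort if a level attempts more than $m$ selections or if $L$ has more than $k$ rows.

Return $L$ and $R$, where $R=\emptyset$ if $\rho=1$, and otherwise $R$ is the set selected at level $0$.
\end{minipage}}
\end{center}

We then build the $k$-dimensional data structure on $\{L\hat p_i:i\notin R\}$. Given $\tilde q$, we query it with $L\tilde q$ and obtain an index $i_0$. If $R=\emptyset$, we return $i_0$. Otherwise we return the index in $R\cup\{i_0\}$ that minimizes $\|\tilde q-\tilde p_i\|$. (If $R=[n]$, we just scan $R$.)

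\subsection{Analysis}

We first bound the noise in the selected rows and in the tests. An induction then shows that $L$ is always a filter and that no level makes many selections. Correctness follows from the scores at level~$0$.

By the Gaussian tail bound in the direction of $p_i$, w.h.p.\ $\|p_i\|\le\|p_i^\circ\|+1$ for all $i$. Also $J$ obeys the bound in the theorem w.h.p. We condition on such a copy $(p_i^\circ)$. Then $J$ is fixed and $\|2^{-J}p_i\|^2\le\theta$ for all $i$.

At any moment, let $X$ be the matrix whose rows are the clean vectors $2^{-j}p_i$ selected so far, and let $\Xi=Y-X$. Define $B$ and $h$ as in Section~\ref{sec:filter}, and let $B_j$ be the value of $B$ at the start of level $j$. Set $\beta=1+8\sigma^2d/\tau$.

Because $k\le\rho t$, we have $m\le400\rho^2t$, and so
\begin{equation}\label{eq:budget}
\sigma^2\big(\sqrt{dm}+\sqrt{mt}+\sqrt{dt}+t\big)\le21\rho\eta .
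\end{equation}
Since $\rho\eta\le10^6c\,\tau$, taking $c$ small makes each $O(\rho\eta)$ term below at most $\tau/2$. In particular $\tau\ge\rho\sigma^2\sqrt{dt}$, so $\beta\le1+\frac8\rho\sqrt{d/t}$. Together with $k\le\min\{d,\rho t\}$, this gives
\begin{equation}\label{eq:beta}
\sigma^2\beta t\le8\eta,\qquad\sigma^2\beta\sqrt{kt}\le9\eta,\qquad\sigma^2\beta k\le\sigma^2k+8\eta .
\end{equation}

\subsubsection{Analysis: Noise in the selected rows}

Call level $j$ \emph{tame} if $\det B\le e^{10k}\det B_j$ has held throughout the part of it executed so far.

\begin{lemma}\label{lem:rows}
W.h.p., at every moment at which all levels started so far are tame, $L$ is a $\beta$-filter for $X$.
\end{lemma}
\begin{proof}
This is trivial while $X$ is empty. The vector $y_{j,i}$ is first used after $i$ is selected at level $j$, and it is independent of everything used before. We may therefore generate the run as follows. Draw independent vectors $\xi_{j,a}\sim N(0,\sigma_j^2I)$ for $0\le j\le J$ and $1\le a\le m$, and give the noise $\xi_{j,a}$ to the $a$-th row selected at level $j$.

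\emph{Case $m\le d$.} Let $\bar\Xi=\bar\Xi_U+\bar Z$ be the matrix whose rows are all the $\xi_{j,a}$, and let $\bar\Sigma$ be the diagonal matrix of their variances. Then $\|\bar\Sigma\|=8\sigma^2$ and $\tr\bar\Sigma\le16\sigma^2m$. In an orthonormal basis adapted to $U$, the columns of $\bar\Xi$ are independent $N(0,\bar\Sigma)$ vectors. By Fact~\ref{f:cov}, w.h.p.\ both
\[
\|\bar Z\bar Z^\T-(d-k)\bar\Sigma\|\qquad\text{and}\qquad\|\bar\Xi_U\bar\Xi_U^\T-k\bar\Sigma\|
\]
are at most $C\sigma^2(\sqrt{d(m+t)}+m+t)$. Since $k\le m\le\sqrt{dm}$, \eqref{eq:budget} shows that $\|\bar Z\bar Z^\T-d\bar\Sigma\|$ and $\|\bar\Xi_U\|^2$ are $O(\rho\eta)$. At every moment $\Xi$ consists of some rows of $\bar\Xi$, and these bounds pass to submatrices. So Lemma~\ref{lem:gram} applies.

\emph{Case $m>d$.} Apply Fact~\ref{f:cov} with $u=2t+j$ to $\xi_{j,1},\dots,\xi_{j,a}$, for every $j$ and every $a\le\min\{m,n\}$. The total failure probability is $O(e^{-t})$. Summing over the levels, at every moment
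\[
\|\Xi^\T\Xi-(\tr\Sigma)I\|\le C\sum_j\sigma_j^2\big(\sqrt{m(d+t+j)}+d+t+j\big)=O(\rho\eta),
\]
where we used $d\le\sqrt{dm}$ and \eqref{eq:budget}.

For the cross term, let $X_j,\Xi_j$ consist of the level-$j$ rows selected so far. The $a$-th clean row of level $j$ (zero if there is none) is determined by the test vectors, the noise of earlier levels, and $\xi_{j,1},\dots,\xi_{j,a-1}$. So we may condition on the test vectors and the earlier levels, and apply Fact~\ref{f:self} with initial matrix $B_j$ and $u=t+j$. W.h.p., for every $j$ and at every moment at which level $j$ is tame,
\[
\|(B_j+X_j^\T X_j)^{-1/2}X_j^\T\Xi_j\|^2\le C\sigma_j^2(k+d+t+j).
\]
Since $B\succeq B_j+X_j^\T X_j$, the triangle inequality gives $\|B^{-1/2}X^\T\Xi\|^2\le C\sigma^2(d+t)=O(\rho\eta)$ when all levels are tame. For a unit vector $v$ we have $2|v^\T X^\T\Xi v|\le\frac12v^\T Bv+2\|B^{-1/2}X^\T\Xi\|^2$. Hence $G=Y^\T Y-(\tr\Sigma)I$ satisfies
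\[
|v^\T(G-X^\T X)v|\le\tfrac12\|Xv\|^2+\tfrac12\tau+O(\rho\eta)\le\tfrac12\|Xv\|^2+\tau ,
\]
and Lemma~\ref{lem:cov} applies.
\end{proof}

\subsubsection{Analysis: Accuracy of the tests}

\begin{lemma}\label{lem:test}
W.h.p., the following holds for every test $(j,i)$ at which $L$ is a $\beta$-filter for $X$. Let $x=2^{-j}p_i$, and let $h$ be the score just before the test. If $i$ is selected then $h(x)>\theta/36$, and if $i$ is rejected then $h(x)\le9\theta$.
\end{lemma}
\begin{proof}
The current $Q$ is independent of $g_{j,i}$. Apply Fact~\ref{f:quad} with $u=2t+j$ to every test; the total failure probability is $O(e^{-t})$. Note that $\sigma_j^2u\le C\sigma^2t$ and $\sigma_j^2\sqrt u\le C\sigma^2\sqrt t$. A filter has $\|Q\|\le\beta$, $\|Q\|_F\le\sqrt d+\beta\sqrt k$ and $\|Qx\|^2\le\beta x^\T Qx$. So \eqref{eq:beta} gives
\[
|\hat h-x^\T Qx|\le C\sqrt{\eta\,x^\T Qx}+C\eta\le\tfrac12x^\T Qx+\tfrac12\theta
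\]
for small $c$. Thus $\hat h>\theta$ implies $x^\T Qx>\theta/3$, and $\hat h\le\theta$ implies $x^\T Qx\le3\theta$. The claim follows from $h/3\le x^\T Qx\le12h$.
\end{proof}

\subsubsection{Analysis: Number of selections}

\begin{lemma}\label{lem:count}
On the events of Lemmas~\ref{lem:rows} and~\ref{lem:test}, every level is tame and makes fewer than $m$ selections, and $L$ is always a $\beta$-filter. In particular, the algorithm does not abort.
\end{lemma}
\begin{proof}
We use induction over the tests. If the claim holds before a test, then the conclusion of Lemma~\ref{lem:test} holds for this test and all earlier ones. A rejection changes nothing. So suppose that the test makes the $a$-th selection of level $j$; by induction $a\le m$. Consider
\[
H=B_j^{-1/2}(B-B_j)B_j^{-1/2},\qquad\tr H=\sum_xx^\T B_j^{-1}x,
\]
where $x=2^{-j}p_i$ ranges over the $a$ clean rows of this level. There are three kinds of terms.
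\begin{itemize}
\item If $j=J$, then $x^\T B_j^{-1}x\le\|x\|^2/\tau\le1/\rho$.
\item If $i$ was rejected at level $j+1$, then $x/2$ had score at most $9\theta$ at that time. Scores only decrease, so $x^\T B_j^{-1}x\le36\theta/\tau=36/\rho$.
\item If $i$ was selected at level $j+1$, then $x/2$ is one of the rows that make up $B_j$. The sum of $xx^\T$ over all such $i$ is $\preceq4B_j$ and has rank at most $k$. These terms therefore total at most $4k$.
\end{itemize}
Hence $\tr H\le4k+36m/\rho=14404k$. As $H\succeq0$ has rank at most $k$, the AM--GM inequality gives
\[
\det B/\det B_j=\det(I+H)\le14405^k\le e^{10k}.
\]
So level $j$ is still tame, and the new $L$ is a $\beta$-filter by Lemma~\ref{lem:rows}.

On the other hand, selecting $x$ multiplies $\det B$ by $1+h(x)/\tau\ge1+\frac1{36\rho}\ge e^{1/(37\rho)}$. Therefore $a\le370k\rho<m$.
\end{proof}

\subsubsection{Analysis: Correctness}

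Assume the events above, and consider the final $L$, $Q$ and $h$. Every $i\notin R$ has $h(p_i)\le9\theta$. Indeed, if $i$ was rejected at level $0$, this follows from Lemma~\ref{lem:test}. Otherwise $\rho=1$ and $p_i$ is a row of $X$, so $h(p_i)\le\tau=\theta$.

On $U$, the function $|x|_Q=(x^\T Qx)^{1/2}$ is a seminorm, and $\|Lx\|^2=\|x\|^2-|x|_Q^2$. For $i\notin R$ we have $|p_i|_Q\le\sqrt{108\theta}\le\eps/32$.

Suppose first that $i^*\notin R$. For $i\notin R\cup\{i^*\}$, the triangle inequality gives $|v_i|_Q\le|v_*|_Q+\eps/16$. Also $|v_*|_Q\le\ell_*\le1$, so $|v_i|_Q^2-|v_*|_Q^2\le\eps/4$. Therefore
\[
\|Lv_i\|^2-\|Lv_*\|^2\ge\ell_i^2-1-\eps/4\ge\tfrac78(\ell_i^2-1),
\]
which is \eqref{eq:cleangap} for $S=[n]\setminus R$. The matrix $M=L^\T L$ has $\|M\|\le\beta$, $\|M\|_F\le\beta\sqrt k$ and $\tr M\le\beta k$. By \eqref{eq:beta}, it meets all the other hypotheses of Lemma~\ref{lem:compare}. Since $L$ and $R$ are independent of $(\hat p_i)$ and $\tilde q$, that lemma shows that w.h.p.\ $i_0=i^*$.

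Thus w.h.p.\ $i^*\in R\cup\{i_0\}$, whether or not $i^*\in R$. By Corollary~\ref{cor:scan}, w.h.p.\ $i^*$ also wins the final comparison.

\subsubsection{Algorithm performance}

If $k>t$ then $\rho\le2k/t$, so $|R|\le m\le800k^2/t$. If $k\le t$ then $\rho=1$ and $R=\emptyset$. The query time and space are immediate. In preprocessing, there are $n(J+1)$ tests, each taking time $O(dk)$. The map $L$ is recomputed at most $m(J+1)$ times, from a matrix with at most $m(J+1)$ rows, and $m\le400d^2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Lower Bounds}

An algorithm \emph{uses an $r$-dimensional sketch} if it computes an $r\times d$ matrix from $\tilde p_1,\dots,\tilde p_n$, and its only access to $\tilde q$ is the product of this matrix with $\tilde q$. Its time and space are unrestricted. To cover algorithms that verify a few candidates at the end, we allow the output to be a list of up to $n^{1/4}$ indices. The algorithm succeeds if the list contains $i^*$.

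\begin{theorem}\label{thm:lower}
There are constants $C,c>0$ for which the following holds. In each case below, there is an instance with $k=1$ on which the algorithm succeeds with probability $O(1/\log n)$.
\begin{enumerate}
\item[(a)] The algorithm is arbitrary, and $\sigma\ge C\min\{\eps/\sqrt{\log n},\ \sqrt\eps/(d\log n)^{1/4}\}$.
\item[(b)] We have $d\ge\eps^{-2}\log n$ and $\sigma\ge C\eps/(d\log n)^{1/4}$, and the algorithm uses a sketch of dimension
\[
r\le c\,\eps^{-2}\sigma^4d\log n\cdot\min\{d,\sqrt n\}.
\]
\end{enumerate}
\end{theorem}

An instance for $k=1$ is also one for every larger $k$. The normalization $\|p_i\|\ge1$ of \cite{AAKK} can be met with $k=2$, by a known translation along one additional coordinate.

Part (a) is matched by Corollary~\ref{cor:scan}. Part (b) is matched when $d\le\sqrt n$ and $d^{-1/2}\le\sigma\le c\sigma_{\max}$. Indeed, by Lemma~\ref{lem:compare} with $L=I$, the noisy nearest neighbor then wins by a factor $1+\Omega(\eps/(\sigma^2d))$. A random projection to $O(\eps^{-2}\sigma^4d^2\log n)$ dimensions preserves it \cite{JL}.

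\subsection{The Hard Instance}

Choose $i^*$ uniformly from $[n]$. For a vector $w$ and scalars $\alpha,\gamma$ specified below, set
\[
p_*=\alpha w,\qquad p_i=0\quad(i\ne i^*),\qquad q=\gamma w .
\]
We will have $\alpha=O(\eps)$. So $\tilde p_*$ does not stand out during preprocessing, and only its weak correlation with $\tilde q$ identifies it. By averaging, we may assume that the algorithm is deterministic. We may also assume that $n$ is large.

Let $P_i$ be the law of the observations given $i^*=i$. Let $P_0$ be a reference law, and put $\Lambda_i=dP_i/dP_0$. For any set $\mathcal S\subseteq[n]$ determined by the observations and any $z>0$, we have $P_i[i\in\mathcal S]\le P_i[\Lambda_i>z]+zP_0[i\in\mathcal S]$. Averaging over $i$,
\begin{equation}\label{eq:change}
\Pr[i^*\in\mathcal S]\le\Pr[\Lambda_*>z]+\frac zn\,\E_{P_0}|\mathcal S| .
\end{equation}
Take $\mathcal S$ to be the output list and $z=\sqrt n$. It then suffices to show that $\Pr[\Lambda_*>\sqrt n]=O(1/\log n)$, and that the instance satisfies the distance promise with probability $1-O(1/\log n)$.

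\subsection{Analysis}

\paragraph{A known direction.}
Suppose $\sigma\ge C\eps/\sqrt{\log n}$. Let $w$ be a fixed unit vector, $\alpha=\eps$ and $\gamma=1+\eps$. Under $P_0$, let the data be pure noise and let $\tilde q$ keep its law. Then $\log\Lambda_*\sim N(\mu/2,\mu)$ with $\mu=\eps^2/\sigma^2\le C^{-2}\log n$, and Chebyshev's inequality finishes the proof.

This settles (a) when the first term attains the minimum. The second term attains it only if $d\ge\eps^{-2}\log n$. So in all remaining cases,
\begin{equation}\label{eq:regime}
d\ge\eps^{-2}\log n\qquad\text{and}\qquad\sigma\ge C\eps/(d\log n)^{1/4}.
\end{equation}

\paragraph{A random direction.}
Let $w\sim N(0,I/d)$, $\gamma=\frac{1+\eps}{1-\eps/2}\le4$ and $\alpha=\gamma-\frac1{1+\eps/2}\le4\eps$. The promise holds if $|\|w\|-1|\le\eps/2$. By Chebyshev's inequality for $\|w\|^2$, this fails with probability at most $8/(\eps^2d)\le8/\log n$.

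Let $Y$ be the matrix with rows $\tilde p_i$. We may assume that the algorithm observes $(Y,\Pi\tilde q)$, where $\Pi=\Pi(Y)$ is the orthogonal projection onto the row space of the sketch. In part (a), $\Pi=I$. Put $x=\alpha^2/(\sigma^2d)$. Under $P_i$ the rows are independent, $\tilde p_i\sim N(0,\sigma^2(1+x)I)$, and the other rows are $N(0,\sigma^2I)$. Given $Y$, we have $\tilde q\sim N(\kappa\tilde p_i,\nu^2I)$, where $\nu\ge\sigma$ does not depend on $i$ and
\[
\kappa=\frac{\alpha\gamma}{\sigma^2d+\alpha^2}\le\frac{16\eps}{\sigma^2d}.
\]
Under $P_0$, let all rows be $N(0,\sigma^2I)$, and let $\tilde q\sim N(0,\nu^2I)$ be independent of them. Then $\Lambda_i=\Lambda_i'\Lambda_i''$, where $\Lambda_i'$ is the likelihood ratio of $Y$, and $\Lambda_i''$ is that of $\Pi\tilde q$ given $Y$. We show that, for $i=i^*$, each factor exceeds $n^{1/4}$ with probability $O(1/\log n)$.

The variable $\log\Lambda_*'$ is distributed as $\frac x2\chi^2_d-\frac d2\log(1+x)$. Its mean is at most $dx^2/4$ and its variance is $dx^2/2$. By \eqref{eq:regime}, $dx^2\le256C^{-4}\log n$. Chebyshev's inequality gives $\Pr[\Lambda_*'>n^{1/4}]=O(1/\log n)$.

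Given $Y$ and $i^*$, we have $\log\Lambda_*''\sim N(\mu/2,\mu)$, where
\begin{equation}\label{eq:mu}
\mu=\frac{\kappa^2\|\Pi\tilde p_*\|^2}{\nu^2}\le\frac{256\,\eps^2\|\Pi\tilde p_*\|^2}{\sigma^6d^2}.
\end{equation}
By Chebyshev's inequality once more, it remains to prove that $\mu\le\frac14\log n$ with probability $1-O(1/\log n)$.

\paragraph{Proof of part (a).}
Here $\sigma^4d\ge C^4\eps^2/\log n$. Since $dx^2\le\log n\le d$, we have $x\le1$. So $\|\tilde p_*\|^2\le4\sigma^2d$ with probability at least $1-2/d$. Then \eqref{eq:mu} gives $\mu\le1024C^{-4}\log n$, as required.

\paragraph{Proof of part (b).}
We show that a sketch can retain much of only a few rows. Let $N=\lceil\sqrt n\rceil$. For a set $S$ of $N$ rows, let $f_S=\sup\|Y_S\Pi'\|_F$, over all orthogonal projections $\Pi'$ of rank at most $r$. This is a $1$-Lipschitz function of $Y_S$ in the Frobenius norm. Under $P_0$, its mean is at most $\sqrt r\,\E\|Y_S\|\le\sigma\sqrt r(\sqrt N+\sqrt d)$. By Gaussian concentration and a union bound over at most $n^N$ sets, with $P_0$-probability at least $1-n^{-N}$ all $S$ satisfy
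\[
f_S\le\sigma\sqrt r(\sqrt N+\sqrt d)+2\sigma\sqrt{N\log n}.
\]
On this event, fewer than $N$ indices $i$ have
\[
\|\Pi\tilde p_i\|^2>K:=4\sigma^2r(1+d/N)+8\sigma^2\log n .
\]
Apply \eqref{eq:change} to the observation $Y$ alone, with this set of indices and $z=n^{1/4}$. We obtain
\[
\Pr\big[\|\Pi\tilde p_*\|^2>K\big]\le O(1/\log n)+n^{-3/4}(N+1)=O(1/\log n).
\]
Outside this event, \eqref{eq:mu}, \eqref{eq:regime} and the bound on $r$ give
\[
\mu\le2048\,\frac{\eps^2r}{\sigma^4d\min\{d,\sqrt n\}}+2048\,\frac{\eps^2\log n}{\sigma^4d^2}\le2048\,(c+C^{-4})\log n .
\]
This is at most $\frac14\log n$ for suitable $c$ and $C$, which proves Theorem~\ref{thm:lower}.\qed

\appendix
\section{Review of Concentration Inequalities}\label{app}

The first fact combines the Gaussian tail bound with the Hanson--Wright inequality; see \cite{V}.

\begin{fact}\label{f:quad}
Let $M$ be a symmetric matrix, $g\sim N(v,a^2I)$ and $u\ge1$. With probability at least $1-4e^{-u}$,
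\[
|g^\T Mg-v^\T Mv-a^2\tr M|\le Ca\sqrt u\,\|Mv\|+Ca^2\big(\sqrt u\,\|M\|_F+u\|M\|\big).
\]
\end{fact}

\begin{fact}[Koltchinskii and Lounici \cite{KL}]\label{f:cov}
Let $g_1,\dots,g_N\sim N(0,\Sigma)$ be independent, let $r=\tr\Sigma/\|\Sigma\|$, and let $u\ge1$. With probability at least $1-e^{-u}$,
\[
\Big\|\sum_{a=1}^Ng_ag_a^\T-N\Sigma\Big\|\le C\|\Sigma\|\big(\sqrt{N(r+u)}+r+u\big).
\]
\end{fact}

\begin{fact}[after Abbasi-Yadkori, P\'al and Szepesv\'ari \cite{APS}]\label{f:self}
Let $(\mathcal F_a)$ be a filtration. Let $x_a\in\R^d$ be $\mathcal F_{a-1}$-measurable, and let $\xi_a\sim N(0,\nu^2I_d)$ be $\mathcal F_a$-measurable and independent of $\mathcal F_{a-1}$. Fix $V_0\succ0$ and put $V_a=V_0+\sum_{b\le a}x_bx_b^\T$. With probability at least $1-e^{-u}$, for all $a$,
\[
\Big\|V_a^{-1/2}\sum_{b\le a}x_b\xi_b^\T\Big\|^2\le4\nu^2\Big(\log\frac{\det V_a}{\det V_0}+2u+4d\Big).
\]
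\end{fact}
\begin{proof}
For a fixed unit vector $v$, Theorem~1 of \cite{APS} states that with probability at least $1-\delta$, for all $a$,
\[
\Big\|V_a^{-1/2}\sum_{b\le a}x_b\langle\xi_b,v\rangle\Big\|^2\le\nu^2\Big(\log\frac{\det V_a}{\det V_0}+2\log\frac1\delta\Big).
\]
Take $\delta=5^{-d}e^{-u}$ and a union bound over a $\frac12$-net of the unit sphere with at most $5^d$ points. The spectral norm is at most twice the maximum over the net.
\end{proof}

The proof of Theorem~\ref{thm:lower} also uses two standard facts \cite{V}. A standard Gaussian $N\times d$ matrix has expected spectral norm at most $\sqrt N+\sqrt d$. A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $z$ with probability at most $e^{-z^2/2}$.

\end{document}
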